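% Claude. Autonomous unpublished manuscript
\magnification=\magstep1
\input amstex
\documentstyle{amsppt}
\define\rng{\text{\rm rng}}
\define\Bor{\text{\rm Borel}}
\define\xg{\dot x_{gen}}
\define\cc{{}^\frown}
\topmatter
\title
Canonization for ideals generated by closed sets
\endtitle
\abstract
Let $I$ be a $\sigma$-ideal $\sigma$-generated by closed sets. Zapletal's theorem on the degrees of reals in the $P_I$ extension is the smooth case of a ZFC theorem about all analytic equivalence relations. The ideal has total canonization for analytic equivalence relations exactly when $P_I$ adds no partition of $\omega$ into infinitely many thick sets. For orbit equivalence relations and for $K_\sigma$ relations, the exact condition is that $P_I$ adds no Cohen real. The two conditions are not equivalent.
\endabstract
\endtopmatter

\document

\subhead {0. Introduction}\endsubhead

Let $I$ be a $\sigma$-ideal on a Polish space $X$, $\sigma$-generated by closed sets, and let $P_I$ be the poset of Borel sets not in $I$. Zapletal \cite{Z1} proved, from large cardinals and for projective families of generators, that every new real in the $P_I$ extension generates either a Cohen extension or the whole model. He later treated all intermediate models \cite{Z2, Theorem 4.1.7}. Sabok and Zapletal \cite{SZ, Theorem 1.7} proved the version for reals in ZFC with no definability assumption; see \cite{PZ} for a classical approach and \cite{Sc} for a recent summary.

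A real in the extension is the value of a Borel function at the generic point, so the theorem for reals concerns smooth equivalence relations. Say that $I$ has {\it total canonization} for a class of equivalence relations on $X$ if, for every relation in the class, every $B\in P_I$ has a subset in $P_I$ whose points are pairwise equivalent or pairwise inequivalent. By \cite{SZ}, total canonization for smooth relations holds exactly when $P_I$ adds no Cohen real. Kanovei, Sabok and Zapletal \cite{KSZ} went on to nonsmooth relations. They obtained total canonization for analytic relations for particular ideals, including the Miller ideal and the calibrated ideals, and they treated relations classifiable by countable structures through the minimality of the extension.

This paper finds the necessary and sufficient condition. Call a set $a\subset\omega$ in a generic extension {\it thick} if for every ground model function $g\in\omega^\omega$ there are infinitely many $m$ with $[m,g(m)]\subset a$. A {\it thick partition} is a function $z\in\omega^\omega$ such that $z^{-1}\{i\}$ is thick for every $i\in\omega$. A Cohen real in $\omega^\omega$ is an example.

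\proclaim {0.1. Theorem}
(ZFC) Let $I$ be a $\sigma$-ideal on a Polish space $X$, $\sigma$-generated by closed sets. Let $E$ be an analytic equivalence relation on $X$ and let $B\in P_I$. There is a $G_\delta$ set $C\subset B$ in $P_I$ for which one of the following holds.
\roster
\item The points of $C$ are pairwise inequivalent.
\item The points of $C$ are pairwise equivalent.
\item Every $E$-class is meager in $C$, and for every $E$-invariant analytic set $A$, $A\cap C\in I$ if and only if $A$ is meager in $C$.
\endroster
In case (3), $C$ forces that there is a thick partition. If in addition $E$ is Borel reducible to an orbit equivalence relation or to a $K_\sigma$ equivalence relation, then $C$ forces that there is a Cohen real.
\endproclaim

\noindent For smooth $E$ this gives the theorems of \cite{Z1} and \cite{SZ} on degrees. The conclusions in case (3) are optimal for every single ideal:

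\proclaim {0.2. Theorem}
(ZFC) There is a treeable Borel equivalence relation $E_*$ such that the following holds for every $I$ as above.
\roster
\item $I$ has total canonization for analytic equivalence relations if and only if it has it for the relations Borel reducible to $E_*$, if and only if $P_I$ adds no thick partition.
\item $I$ has total canonization for the relations Borel reducible to orbit equivalence relations if and only if it has it for those Borel reducible to $K_\sigma$ relations, if and only if $P_I$ adds no Cohen real.
\endroster
Moreover, there is such an ideal whose forcing adds a thick partition and no Cohen real.
\endproclaim

\noindent The pieces of a thick partition split all infinite ground model subsets of $\omega$. So, for instance, total canonization for analytic relations holds whenever $P_I$ adds no independent real. On the other hand, the last sentence shows that it does not follow from the minimality of the extension.

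The bare alternative (1)--(3) in Theorem 0.1 is close to what one gets by combining the trichotomy theorem of \cite{KSZ} with \cite{Z2, Theorem 4.1.7}; it receives a short direct proof below. What is new, to my knowledge, is the analysis of case (3), the two characterizations, and the example. The difficulty is that a relation in case (3) may be ergodic, and then it yields no proper intermediate model to which the older theorems could be applied.

For background see \cite{J} and \cite{K}. Sets not in $I$ are {\it positive}, and elements of $P_I$ are {\it conditions}. The $E$-saturation of $A$ is $[A]_E$. A set $A$ is {\it meager in} $C$ if $A\cap C$ is meager in the space $C$. An orbit equivalence relation is one induced by a Borel action of a Polish group, and a treeable relation is the connectedness relation of an acyclic Borel graph. The letter $g$ always denotes a function in $\omega^\omega$ with $g(m)\geq m$, and $\Omega_s=\{a\in\omega^\omega:s\subset a\}$. Borel and analytic objects are interpreted in generic extensions through their codes, and ``absoluteness'' means Shoenfield absoluteness.

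\subhead {1. The results}\endsubhead

Fix $X$ and $I$ as in Theorem 0.1. Two known ZFC facts are used throughout.

\proclaim {1.1. Lemma}
(Solecki \cite{S}) Every positive analytic set has a positive $G_\delta$ subset.
\endproclaim

\proclaim {1.2. Lemma}
(Zapletal \cite{Z1}, \cite{Z2}) The poset $P_I$ is proper. It adds a point $\xg\in X$ which belongs to exactly those ground model Borel sets that are in the generic filter. For every name for a real, densely many conditions force it to equal $f(\xg)$ for some ground model Borel function $f$.
\endproclaim

A nonempty $G_\delta$ set is {\it $I$-perfect} if all its nonempty relatively open subsets are positive. By Lemma 1.1, every positive analytic set has an $I$-perfect subset. If $G$ is $I$-perfect, then all sets in $I$ are meager in $G$. Consequently a dense $G_\delta$ subset of a nonempty open subset of $G$ is again $I$-perfect.

Conditions will be built by a fusion of the kind used by Hurewicz and Solecki; compare \cite{S} and \cite{PZ}. A {\it scheme} consists of nonempty $G_\delta$ sets $G_s\subset X$ with compatible complete metrics $d_s$, for $s\in\omega^{<\omega}$, such that whenever $r\subsetneq s$, the set $G_s$ is a subset of $G_r$ of $d_r$-diameter at most $2^{-|s|}$. Once $G_r$ and $d_r$ are chosen for $r\subset s$, every point of $G_s$ has a neighborhood in $G_s$ satisfying the diameter demands on $G_{s\cc n}$. Call such neighborhoods {\it small}.

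If $a\in\omega^\omega$ and $x_k\in G_{a\restriction k}$, then the points $x_k$ converge in each of the complete spaces $G_{a\restriction j}$. So $\bigcap_kG_{a\restriction k}$ consists of one point $\varphi(a)$. The map $\varphi:\omega^\omega\to X$ is continuous; it is the {\it limit} of the scheme.

\proclaim {1.3. Lemma}
\roster
\item Let $\Cal K$ be a family of closed sets $\sigma$-generating $I$, and let $\varphi$ be the limit of a scheme. If no set $\varphi[\Omega_s]$ is contained in a member of $\Cal K$, then $\rng(\varphi)$ contains a $G_\delta$ condition.
\item Let $B\in P_I$, and let some pairs of conditions be called separated. Suppose that for every $I$-perfect $G\subset B$ and all nonempty open sets $U_n\subset G$, $n\in\omega$, there are pairwise separated $I$-perfect sets $H_n\subset U_n$. Then there is a scheme of subsets of $B$ such that $G_{s\cc n}$ and $G_{s\cc m}$ are separated whenever $n\neq m$, and the range of its limit contains a $G_\delta$ condition.
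\endroster
\endproclaim

\demo {Proof}
If countably many members of $\Cal K$ cover $\rng(\varphi)$, then by the Baire category theorem one of their preimages contains some $\Omega_s$. So in (1) the analytic set $\rng(\varphi)$ is positive, and Lemma 1.1 applies.

For (2), start with any $I$-perfect $G_\emptyset\subset B$. Given $G_s$, let $\{U_n:n\in\omega\}$ be a base of $G_s$ consisting of small nonempty open sets, and let $G_{s\cc n}=H_n$. The set $\varphi[\Omega_s]$ meets every $U_n$, so it is dense in $G_s$. Hence no closed set in $I$ contains it, and (1) applies. \qed
\enddemo

\proclaim {1.4. Lemma}
For every analytic equivalence relation $E$ and every $B\in P_I$ there is a $G_\delta$ condition $C\subset B$ satisfying (1), (2) or (3) of Theorem 0.1.
\endproclaim

\demo {Proof}
Suppose first that some $I$-perfect $G\subset B$ has this property: $[D]_E$ is nonmeager in $G$ for every condition $D\subset G$. If some class is nonmeager in $G$, then its intersection with $G$ is positive, and Lemma 1.1 gives (2). Otherwise (3) holds with $C=G$. Indeed, sets in $I$ are meager in $G$. Conversely, if $A$ is invariant and analytic and $A\cap G$ is positive, then $A$ contains $[D]_E$ for some condition $D\subset G$, and so $A$ is nonmeager in $G$.

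Now suppose that no $I$-perfect subset of $B$ has the property. Let $G\subset B$ be $I$-perfect, let $U\subset G$ be nonempty and open, and let $M$ be meager in $G$. We claim that there is an $I$-perfect $H\subset U\setminus M$ such that $[H]_E$ is meager in $G$.

Take a maximal family of pairwise disjoint invariant analytic sets which are meager in $U$ and nonmeager in $G$. It is countable, since analytic sets have the Baire property. Let $U'$ be a dense $G_\delta$ subset of $U$ disjoint from $M$ and from all members of the family. As $U'$ is $I$-perfect, it has an $I$-perfect subset $H$ such that $[H]_E$ is meager in $U'$, and hence in $U$. By invariance, all members of the family are disjoint from $[H]_E$. By maximality, $[H]_E$ is meager in $G$. This proves the claim.

Given nonempty open sets $U_n\subset G$, use the claim to choose $I$-perfect sets $H_n\subset U_n\setminus\bigcup_{m<n}[H_m]_E$ with saturations meager in $G$. Thus Lemma 1.3(2) applies, with ``separated'' meaning that the saturations are disjoint. The limit of the resulting scheme sends distinct points to inequivalent points, and (1) follows. \qed
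\enddemo

The analysis of case (3) needs two general lemmas. The first is standard.

\proclaim {1.5. Lemma}
Let $q:S\to Y$ be a Borel map between nonempty Polish spaces, with meager fibers. Let $L$ be the $\sigma$-ideal of Borel sets $M\subset Y$ such that $q^{-1}M$ is meager. There are a Borel set $Y_0\subset Y$ with $Y\setminus Y_0\in L$ and a Polish topology on $Y_0$, with the same Borel sets, in which a Borel set is meager exactly when it belongs to $L$.
\endproclaim

\demo {Proof}
The map $q^{-1}$ embeds $\Bor(Y)/L$ as a $\sigma$-subalgebra of the category algebra of $S$. By the countable chain condition it is a complete subalgebra, so it has a countable dense subset. It is atomless, since an atom would concentrate on a point and singletons are in $L$. Therefore it is isomorphic to the category algebra of $2^\omega$. By Sikorski's theorem \cite{K, 15.10}, the isomorphism is induced by a Borel bijection between two Borel sets whose complements are in the respective ideals. Shrink the one in $2^\omega$ to a dense $G_\delta$ set and transfer its topology. \qed
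\enddemo

The second lemma is the main tool. Let $Y$ be a nonempty Polish space in $V$, and work in a proper forcing extension. Call $A\subset Y$ {\it large} if no meager Borel set coded in $V$ covers it. By properness, the sets which are not large form a $\sigma$-ideal. Call $A,A'\subset Y$ {\it orthogonal} if $A\times A'$ is covered by a closed nowhere dense subset of $Y^2$ coded in $V$.

\proclaim {1.6. Lemma}
The following holds in every proper forcing extension of $V$.
\roster
\item If some large set is orthogonal to itself, then there is a Cohen real over $V$.
\item If there is an infinite sequence of pairwise orthogonal large sets, then there is a thick partition.
\endroster
\endproclaim

\demo {Proof}
In both parts only countably many large sets and orthogonal pairs are under consideration. By properness, there is in $V$ an increasing sequence of symmetric closed nowhere dense sets $N_n\subset Y^2$ such that the product of each of these pairs is contained in some $N_n$.

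Work in $V$, and let $\{O_n:n\in\omega\}$ be a base of nonempty open subsets of $Y$. As in the proof of Mycielski's theorem, build finite families $\Cal U_n$ of nonempty open sets, starting with $\Cal U_0=\{O_0\}$. Given $\Cal U_n$, choose nonempty open sets $U^0,U^1\subset U$ for each $U\in\Cal U_n$ so that $(U^0\times T^1)\cap N_n=\emptyset$ for all $U,T\in\Cal U_n$. This takes finitely many shrinking steps, since $N_n$ is nowhere dense. For $e\in 2$ put
$$W_n^e=\bigcup\{U^e:U\in\Cal U_n\},\qquad \Cal U_{n+1}=\{O_{n+1}\}\cup\{U^e:U\in\Cal U_n,\ e\in 2\}.$$
Then $W^0_n\times W^1_n$ and $W^1_n\times W^0_n$ are disjoint from $N_n$. Also, if $\sigma$ is a function from a finite interval into $2$ and $l\leq\min\operatorname{dom}(\sigma)$, then $O_l$ meets the open set $W_\sigma=\bigcap_{n\in\operatorname{dom}(\sigma)}W_n^{\sigma(n)}$. To see this, descend from $O_l\in\Cal U_l$ by the steps $U\mapsto U^e$, using $e=\sigma(n)$ at the stages $n\in\operatorname{dom}(\sigma)$.

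In the extension, for $A\subset Y$ let $c_A(n)=\{e\in 2:A\cap W^e_n\neq\emptyset\}$. These sets have two properties.
\roster
\item"(a)" If $A\times A'\subset N_n$ and $c_A(n)=\{0,1\}$, then $c_{A'}(n)=\emptyset$.
\item"(b)" Let $A$ be large, and let $\langle\sigma_m:m\in\omega\rangle\in V$ be a sequence of functions from finite intervals into $2$, with $\min\operatorname{dom}(\sigma_m)\geq m$. Then for infinitely many $m$, $\sigma_m(n)\in c_A(n)$ holds for all $n\in\operatorname{dom}(\sigma_m)$.
\endroster
Item (a) follows from the choice of $W^e_n$. Item (b) holds because $A$ meets each of the ground model dense open sets $\bigcup_{m\geq k}W_{\sigma_m}$.

If there is a Cohen real over $V$, both conclusions hold, so assume that there is none. Define $z_A\in 2^\omega$ by $z_A(n)=1\leftrightarrow 1\in c_A(n)$. By properness, one meager set coded in $V$ contains $z_A$ for all the sets $A$ under consideration. By the usual description of meager sets \cite{BJ, Theorem 2.2.4}, there are in $V$ a point $w\in 2^\omega$ and a partition of $\omega$ into consecutive finite intervals $b_m$ such that each of these $z_A$ agrees with $w$ on only finitely many $b_m$. Put
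$$a_A=\{m\in\omega:\forall n\in b_m\ \ w(n)\in c_A(n)\}.$$
For $g\in V$, apply (b) to $\sigma_m=w\restriction(b_m\cup\dots\cup b_{g(m)})$. This shows that $a_A$ is thick.

For all but finitely many $m\in a_A$ there is $n\in b_m$ with $z_A(n)\neq w(n)$. Since $w(n)\in c_A(n)$, this is possible only if $w(n)=0$ and $c_A(n)=\{0,1\}$. By (a), the intersection $a_A\cap a_{A'}$ is therefore finite for each of our orthogonal pairs $A,A'$.

In (1) we have $A=A'$, and this contradicts the thickness of $a_A$. In (2) we obtain pairwise almost disjoint thick sets $a_i$, $i\in\omega$. Let $z(m)$ be the least $i$ with $m\in a_i$, and $0$ if there is none. The set $z^{-1}\{i\}$ contains all but finitely many elements of $a_i$, so $z$ is a thick partition. \qed
\enddemo

For the next two lemmas, let $E$ be an analytic equivalence relation, let $C$ be a $G_\delta$ condition satisfying (3) of Theorem 0.1, and let $y\in C$ be $P_I$-generic over $V$. Note that $E\cap C^2$ is meager in $C^2$ by the Kuratowski--Ulam theorem.

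\proclaim {1.7. Lemma}
In $V[y]$, the set $[y]_E\cap C$ is a large subset of the space $C$, and there is a thick partition.
\endproclaim

\demo {Proof}
In $V$, let $M\subset C$ be a Borel set meager in $C$, and let $D\subset C$ be a condition. The analytic set $D\cap[C\setminus M]_E$ is positive. Otherwise, removing from $D$ an $F_\sigma$ set in $I$ which covers it, we would get a condition $D'$ with $[D']_E\cap C\subset M$, contrary to (3). So it contains a condition, which by absoluteness forces $\xg$ to be equivalent to a point of $C\setminus M$. By genericity, $[y]_E\cap C$ is large.

In $V$, cover $E\cap C^2$ by closed nowhere dense sets $N_k\subset C^2$, $k\in\omega$. In $V[y]$ these sets still cover it, and $E$ is still an equivalence relation. Work in $V[y]$ and let $\pi:\omega^\omega\to[y]_E\cap C$ be a continuous surjection. Remove from $\omega^\omega$ all basic open sets whose image is not large. The remaining closed set $Z$ is nonempty, and every nonempty open subset of $Z$ has a large image.

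Any two values of $\pi$ are equivalent, so the closed sets $(\pi\times\pi)^{-1}N_k$ cover $Z^2$. By the Baire category theorem, every nonempty open $O\subset Z$ has two nonempty open subsets with orthogonal images. Start with $O_0=Z$, and given $O_i$, let $O'_i$ and $O_{i+1}$ be two such subsets of it. The sets $\pi[O'_i]$, $i\in\omega$, are large and pairwise orthogonal. Lemma 1.6(2) completes the proof. \qed
\enddemo

\proclaim {1.8. Lemma}
If $E$ is Borel reducible to a $K_\sigma$ equivalence relation or to an orbit equivalence relation, then $V[y]$ contains a Cohen real over $V$.
\endproclaim

\demo {Proof}
Let $f:X\to Y$ be a Borel reduction of $E$ to such a relation $F$. By Lemma 1.6(1), it is enough to find a large set orthogonal to itself in some ground model Polish space.

Suppose first that $F=\bigcup_nF_n$ with $F_n$ compact. In $V$, choose a dense $G_\delta$ set $C'\subset C$ on which $f$ is continuous. By Lemma 1.7, the set $[y]_E\cap C'$ is large in $C$. So for some $n$, the set $A=\{x\in C':(f(y),f(x))\in F_n\}$ is large. The product $A\times A$ is contained in the ground model set
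$$N=\{(x,x')\in C'\times C':\exists u\ \ (u,f(x))\in F_n\text{ and }(u,f(x'))\in F_n\}.$$
This set is closed in $C'\times C'$ by the compactness of $F_n$, and it is meager since $N\subset E$. So it is nowhere dense, and so is its closure in $C^2$. Thus $A$ is orthogonal to itself.

Now suppose that $F$ is induced by a Borel action of a Polish group $\Gamma$. Work in $V$. Define $q:\Gamma\times C\to Y$ by $q(\gamma,x)=\gamma\cdot f(x)$, and let $L$ be the ideal of Borel sets with meager $q$-preimage. It is $\Gamma$-invariant, since left translations in the first coordinate are homeomorphisms. It contains all orbits: they are Borel \cite{K, 15.14}, and the $E$-classes are meager in $C$.

Let $Y_0$ be given by Lemma 1.5. From now on $Y_0$ carries the topology from that lemma. By the Kuratowski--Ulam theorem, $F\cap Y_0^2$ is covered by closed nowhere dense sets $N_k\subset Y_0^2$, $k\in\omega$.

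For $M\in L$, consider the set
$$M'=\{x\in C:\{\gamma\in\Gamma:\gamma\cdot f(x)\in M\}\text{ is nonmeager}\}.$$
It is Borel \cite{K, 16.1}, and it is meager in $C$ by the Kuratowski--Ulam theorem. Since right translations preserve category in $\Gamma$, we have $[M']_E\cap C=M'$. By (3), $M'\in I$, and so $y\notin M'$. The Borel code for $M'$, computed from that of $M$ by the usual induction, has the same meaning in $V[y]$.

Pass to $V[y]$ and let $p(\gamma)=\gamma\cdot f(y)$. We have just shown that the $p$-preimage of each ground model set in $L$ is meager in $\Gamma$. Hence there is a dense $G_\delta$ set $Z\subset\Gamma$ on which $p$ is a continuous map into $Y_0$, and every nonmeager subset of $Z$ has an image which is large in $Y_0$. Any two values of $p$ are $F$-related. By the Baire category theorem in $Z^2$, there are $k$ and nonempty open sets $O_0,O_1\subset\Gamma$ such that
$$p[O_0\cap Z]\times p[O_1\cap Z]\subset N_k.$$

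The ground model elements of $\Gamma$ are dense, so there is $\delta\in\Gamma\cap V$ such that $O_0\cap\delta^{-1}O_1\neq\emptyset$. The set $S=(O_0\cap Z)\cap\delta^{-1}(O_1\cap Z)$ is nonmeager. As $\delta\cdot p(\gamma)=p(\delta\gamma)$, we have $(u,\delta\cdot v)\in N_k$ for all $u,v\in p[S]$.

In $V$, use the invariance of $L$ to find a dense $G_\delta$ set $Y_1\subset Y_0$ on which $v\mapsto\delta\cdot v$ is a continuous map into $Y_0$. The set $N=\{(u,v)\in Y_1^2:(u,\delta\cdot v)\in N_k\}$ is closed in $Y_1^2$. It is meager, by the Kuratowski--Ulam theorem and the invariance of $L$. So its closure in $Y_0^2$ is nowhere dense. The set $A=p[S]\cap Y_1$ is large and $A\times A\subset N$, as required. \qed
\enddemo

Some assumption on $E$ is needed in Lemma 1.8. For $i\in\omega$ and $g\in\omega^\omega$ let
$$K_{i,g}=\{z\in\omega^\omega:\text{there is no $m$ such that $z$ is constantly $i$ on $[m,g(m)]$}\}.$$
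These sets are closed and nowhere dense. Let $J$ be the $\sigma$-ideal they generate. It contains all singletons, as well as the set of all sequences with finitely many zeros.

If only numbers $m<l$ violate the definition of $K_{i,g}$ for $z$, then $z\in K_{i,g'}$ where $g'(m)=g(\max(m,l))$. It follows that a point in an extension is a thick partition if and only if it avoids all ground model sets $K_{i,g}$. It also follows that
\roster
\item"($*$)" if $U\notin J$ and $i\in\omega$, then there are arbitrarily large $m$ such that for every $l\geq m$ some element of $U$ is constantly $i$ on $[m,l]$.
\endroster
Indeed, if ($*$) failed, then the bounds $l$ for all large $m$ would define a function $g'$ with $U\subset K_{i,g'}$.

Enumerate $\omega^{<\omega}$ as $\langle t_i:i\in\omega\rangle$ with $t_0=\emptyset$. Say that $z$ {\it points at $z'$ at time $m$ with precision $k$} if $t_{z(m)}$ is an initial segment of $z'$ of length at least $k$. Call distinct $z,z'\in\omega^\omega$ {\it adjacent} if both have infinitely many zeros and, for every $k$ and all but finitely many $m$, one of them points at the other at time $m$ with precision $k$. This defines a Borel graph. Let $E_*$ be its connectedness relation.

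\proclaim {1.9. Example}
\roster
\item The graph is acyclic, $E_*$ is Borel, and all $E_*$-classes are in $J$.
\item Every $J$-positive analytic set contains two adjacent points.
\item $P_J$ adds a thick partition and no Cohen real.
\endroster
\endproclaim

\demo {Proof}
For (1), consider $n$ distinct points and $e$ edges among them. Choose $k\geq1$ so that the restrictions of the points to $k$ are distinct. At any sufficiently late time $m$, assign to each edge an endpoint which points at the other endpoint with precision $k$. A point can point at only one of the $n$ points with this precision, so the assignment is injective. A point with value $0$ at $m$ is not assigned to any edge. Hence at most $n-e$ of the points have value $0$ at $m$.

For a cycle $n=e$, which is impossible since its vertices have infinitely many zeros. So connecting paths without repetitions are unique, and $E_*$ is Borel by the Luzin--Souslin theorem. For a path $n=e+1$, so two distinct equivalent points have only finitely many common zeros.

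If $z$ has finitely many zeros, its class is $\{z\}$. Otherwise let $g_l(m)$ be the least zero of $z$ which is at least $\max(m,l)$. Then the class of $z$ is contained in $\{z\}\cup\bigcup_lK_{0,g_l}\in J$.

For (2), pass to a $J$-perfect subset $G$ all of whose elements have infinitely many zeros, and fix a complete metric on $G$. We build nonempty open sets $U_n\subset G$ for $n\geq 0$, and numbers $m_1<m_2<\dots$, with the following properties.
\roster
\item"(a)" $U_0\cap U_1=\emptyset$, the closure of $U_{n+2}$ in $G$ is contained in $U_n$, and $U_n$ has diameter at most $2^{-n}$.
\item"(b)" All elements of $U_n$ have the same initial segment of length $n$. Let $i_{n+1}$ be its index in the enumeration.
\item"(c)" For $n\geq1$ and every $l\geq m_n$, some element of $U_n$ is constantly $i_n$ on $[m_n,l]$.
\item"(d)" For $n\geq 1$, all elements of $U_{n+2}$ are constantly $i_n$ on $[m_n,m_{n+1}]$.
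\endroster
Choose $U_0,U_1,U_2$ satisfying (a) and (b), and then $m_1<m_2$ by ($*$). Suppose $n\geq 1$ and everything is defined up to the index $n+1$. By (c), the elements of $U_n$ which are constantly $i_n$ on $[m_n,m_{n+1}]$ form a nonempty open set. Choose $U_{n+2}$ inside it, and then $m_{n+2}$ by ($*$).

Let $z_0\in\bigcap_nU_{2n}$ and $z_1\in\bigcap_nU_{2n+1}$. At every time in $[m_n,m_{n+1}]$, the point whose index has the parity of $n$ points at the other one with precision $n-1$. So $z_0$ and $z_1$ are adjacent.

For (3), the generic point avoids all ground model sets $K_{i,g}$, so it is a thick partition. Every Borel function is continuous on a dense $G_\delta$ subset of any given $J$-perfect set. So by Lemma 1.2 it is enough to take a $J$-perfect set $G$ and a continuous $f:G\to 2^\omega$, and to find a condition contained in $G$ whose image is nowhere dense.

Fix numbers $j_s$ for $s\in\omega^{<\omega}$ so that every node has extensions $s$ with any prescribed value of $j_s$. List $\omega^{<\omega}$ as $s_0,s_1,\dots$, each node after its proper initial segments. List the nonempty clopen subsets of $2^\omega$ as $Q_0,Q_1,\dots$. We build a scheme of open sets $G_s\subset G$, numbers $m_s$, points $p_s\in2^\omega$, and nonempty clopen sets $R_k\subset Q_k$ with the following properties.
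\roster
\item"(e)" For every $l\geq m_s$ and every neighborhood $W$ of $p_s$, some element of $G_s\cap f^{-1}W$ is constantly $j_s$ on $[m_s,l]$.
\item"(f)" All elements of $G_{s\cc n}$ are constantly $j_s$ on $[m_s,m_s+n]$.
\item"(g)" $f[G_{s_k}]$ is disjoint from $R_0\cup\dots\cup R_{k-1}$.
\item"(h)" $R_k$ contains none of the points $p_{s_0},\dots,p_{s_k}$.
\endroster
At stage $0$ put $G_\emptyset=G$. At stage $k>0$ let $s_k=s\cc n$. The point $p_s$ is outside the clopen set $R_0\cup\dots\cup R_{k-1}$. For the sets chosen before the stage of $s$ this follows from (g), as $p_s$ is in the closure of $f[G_s]$, and for the others it follows from (h). By (e) and continuity there is a small nonempty open set $G_{s_k}\subset G_s$ satisfying (f) and (g). At every stage, once $G_{s_k}$ is chosen, ($*$) and the compactness of $2^\omega$ give $m_{s_k}$ and $p_{s_k}$ satisfying (e). Then choose $R_k$ satisfying (h).

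Let $\varphi$ be the limit of the scheme. By (g), the range of $f\circ\varphi$ misses the dense open set $\bigcup_kR_k$. Given $s$, $i$ and $g$, take $r\supset s$ with $j_r=i$ and take $n\geq g(m_r)$. By (f), the set $\varphi[\Omega_{r\cc n}]$ is disjoint from $K_{i,g}$, so $\varphi[\Omega_s]\not\subset K_{i,g}$. By Lemma 1.3(1), $\rng(\varphi)$ contains a condition. \qed
\enddemo

Theorem 0.1 is the conjunction of Lemmas 1.4, 1.7 and 1.8.

For Theorem 0.2(1), if $P_I$ adds no thick partition, then case (3) of Theorem 0.1 never occurs, and total canonization holds for all analytic relations. Suppose instead that a thick partition is added. By Lemma 1.2 there are a condition $B$ and a Borel function $f:X\to\omega^\omega$ such that $B$ forces $f(\xg)$ to be one. Then $B\cap f^{-1}K_{i,g}\in I$ for all $i$ and $g$. So for each condition $C\subset B$, the analytic set $f[C]$ is $J$-positive. By Example 1.9, it contains two inequivalent points and two distinct equivalent points. Hence total canonization fails for the pullback of $E_*$ by $f$.

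For Theorem 0.2(2), if $P_I$ adds no Cohen real, then Theorem 0.1 gives total canonization for both classes. If $B$ forces $f(\xg)\in2^\omega$ to be a Cohen real, then $f[C]$ is a nonmeager analytic set for each condition $C\subset B$. So it contains two points which differ infinitely often, and two distinct points which are eventually equal. Total canonization thus fails for the pullback of eventual equality, which is both a $K_\sigma$ relation and an orbit equivalence relation. The last sentence of Theorem 0.2 is Example 1.9(3).

To recover the theorem of \cite{Z1}, let $B$ force $\dot s=f(\xg)$ for a Borel function $f$, and apply Theorem 0.1 to the relation $f(x)=f(x')$. In case (1), $C$ forces $\xg\in V[\dot s]$. In case (2), it forces $\dot s\in V$. In case (3), apply Lemma 1.5 to $f\restriction C$. The preimages in $C$ of the sets in $L$ belong to $I$, so $C$ forces $\dot s$ to be a Cohen generic point of the space $Y_0$.

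The version for all intermediate models in \cite{Z2} also follows from Lemma 1.3, in ZFC and for arbitrary $I$. Let $\Bbb B$ be a complete subalgebra of the completion of $P_I$, let $h:P_I\to\Bbb B$ be the projection, and let $B\in P_I$. If $\Bbb B$ has a countable dense set below some nonzero $b\leq h(B)$, then $B\wedge b$ forces the $\Bbb B$-extension to be trivial or Cohen.

Otherwise, use the disjoint refinement argument of Balcar and Vojt\'a\v s. Given $U_n$ as in Lemma 1.3(2), there is a nonzero $b_0\leq h(U_0)$ which is above none of the $h(U_n)$, $n>0$. Subtract $b_0$ from these elements and continue. This yields pairwise disjoint nonzero $b_n\leq h(U_n)$ in $\Bbb B$, and we can choose $I$-perfect sets $H_n\subset U_n$ with $h(H_n)\leq b_n$. So there is a scheme in which the sets $G_{s\cc n}$, $n\in\omega$, have pairwise disjoint projections for each $s$. A condition contained in the range of its limit forces $\xg=\varphi(a)$ for some $a$. Here $a(k)$ is the unique $n$ such that $h(G_{(a\restriction k)\cc n})$ is in the $\Bbb B$-generic filter, so the $\Bbb B$-extension is the whole model.

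One question remains open here. By Theorem 0.2, the relation $E_*$ is Borel reducible neither to an orbit equivalence relation nor to a $K_\sigma$ relation, and I do not know where between these classes the boundary of Lemma 1.8 lies. Does that lemma hold for equality modulo an arbitrary Borel ideal on $\omega$?

\Refs\widestnumber\key{KSZ}
\ref \key BJ \by T. Bartoszy\'nski and H. Judah
\book Set Theory: On the Structure of the Real Line
\publ A K Peters \yr 1995 \endref
\ref \key J \by T. Jech
\book Set Theory \bookinfo third millennium edition
\publ Springer \yr 2003 \endref
\ref \key K \by A. S. Kechris
\book Classical Descriptive Set Theory
\publ Springer \yr 1995 \endref
\ref \key KSZ \by V. Kanovei, M. Sabok and J. Zapletal
\book Canonical Ramsey Theory on Polish Spaces
\publ Cambridge University Press \yr 2013 \endref
\ref \key PZ \by R. Pol and P. Zakrzewski
\paper On Borel mappings and $\sigma$-ideals generated by closed sets
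\jour Adv. Math. \vol 231 \yr 2012 \pages 651--663 \endref
\ref \key S \by S. Solecki
\paper Covering analytic sets by families of closed sets
\jour J. Symbolic Logic \vol 59 \yr 1994 \pages 1022--1031 \endref
\ref \key Sc \by J. Schilhan
\paper Universal domination and idealized forcing
\paperinfo arXiv:2608.18964 \yr 2026 \endref
\ref \key SZ \by M. Sabok and J. Zapletal
\paper Forcing properties of ideals of closed sets
\paperinfo arXiv:1001.2819
\jour J. Symbolic Logic \vol 76 \yr 2011 \pages 1075--1095 \endref
\ref \key Z1 \by J. Zapletal
\paper Forcing with ideals generated by closed sets
\jour Comment. Math. Univ. Carolinae \vol 43 \yr 2002 \pages 181--188 \endref
\ref \key Z2 \bysame
\book Forcing Idealized
\publ Cambridge University Press \yr 2008 \endref
\endRefs
\enddocument
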